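\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dD}{\dot\Delta}
\newcommand{\wL}{\widetilde L}
\newcommand{\Bh}[1]{\dot B^{\frac12}_{#1}}
\newcommand{\Hh}{\dot H^{\frac12}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[An energy proof of the refined Fujita-Kato theorem]
{A direct energy proof of the refined Fujita-Kato theorem for 3-D inhomogeneous incompressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abidi, Gui and Zhang proved that the 3-D inhomogeneous incompressible Navier-Stokes equations are globally well-posed when the initial density lies between two positive constants and the initial velocity belongs to $\Hh$ and is small in $\Bh{2,\infty}$. We give a short proof of this theorem. For each $T>0$ we subtract from the velocity the frequencies of the initial velocity below $T^{-1/2}$. Three classical energy estimates then give a single inequality, from which all the bounds of the theorem follow by summation. The proof uses no linearized system, paraproduct, Lorentz space or continuity argument. One bound in the original statement, that of $\na u$ in $L^4(\R^+;L^2)$, is false as printed; we give a counterexample and prove the bound with the optimal Besov index. We also recover the companion theorem for initial velocity in $\Bh{2,1}$.
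\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem on $\R^+\times\R^3$ for the inhomogeneous incompressible Navier-Stokes system
\begin{equation}\label{INS}
\begin{cases}
\pa_t\rho+\dive(\rho u)=0,\\
\pa_t(\rho u)+\dive(\rho u\otimes u)-\Delta u+\na\Pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $\Pi$ the pressure; see \cite{Lions} for the model and its weak solutions. Of the initial density we ask only that
\begin{equation}\label{rho0}
0<c_0\le\rho_0\le C_0<\infty .
\end{equation}
The system is invariant under $(\rho,u)\mapsto(\rho,\ell u)(\ell^2t,\ell x)$, and the spaces $\Bh{2,r}$ are critical for the velocity. They increase with $r$, and $\Bh{2,2}=\Hh$.

For constant density, Fujita and Kato \cite{FK} obtained a unique global solution when $u_0$ is small in $\Hh$. The critical theory for variable density began with Danchin \cite{D03}, and large continuous densities were admitted in \cite{AGZ12}. Under \eqref{rho0} alone, Zhang \cite{Zhang} constructed global solutions for $u_0$ small in $\Bh{2,1}$, and Danchin and Wang \cite{DW} proved their uniqueness. Hao, Shao, Wei and Zhang \cite{HSWZ} treated $u_0$ small in $\Hh$. Abidi, Gui and Zhang \cite{AGZ} then showed that $u_0\in\Hh$ need only be small in $\Bh{2,\infty}$. Shortly afterwards, Hao, Shao, Wei, Zhang and Zhang \cite[Theorem 1.4]{HSWZZ} solved the problem for all small $u_0\in\Bh{2,\infty}$, allowing vacuum. For rougher velocities and more regular densities, see \cite{HNSWZZ}.

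The proofs in \cite{Zhang,HSWZ,AGZ} and that of \cite[Theorem 1.4]{HSWZZ} share one device. The solution is written as $u=\sum_ju_j$, where $u_j$ solves the momentum equation linearized along $(\rho,u)$ with datum $\dD_ju_0$. Each $u_j$ is estimated at several levels of regularity, the pieces are summed, and a continuity argument closes the estimates. Similar decompositions are used in dimension two in \cite{D24,SV}. Our purpose is to prove the results of \cite{AGZ} without this device, by energy estimates on $u$ itself.

By a \emph{Fujita-Kato solution} we mean a distributional solution of \eqref{INS} such that
\[
\rho\in C_{\rm w}([0,\infty);L^\infty),\quad c_0\le\rho\le C_0,\quad
u\in C([0,\infty);\Hh)\cap L^2(\R^+;\dot H^{\frac32}).
\]
We write $D_t=\pa_t+u\cdot\na$. Time norms without a subscript are taken over $\R^+$. The following statements correspond to Theorems 1.3 and 1.4 of \cite{AGZ}.

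\begin{thm}\label{thm1}
There is $\mathfrak c>0$, depending only on $c_0$ and $C_0$, with the following property. If $\rho_0$ satisfies \eqref{rho0}, $u_0\in\Hh(\R^3)$ is divergence free and
\begin{equation}\label{small}
\|u_0\|_{\Bh{2,\infty}}\le\mathfrak c,
\end{equation}
then \eqref{INS} has a unique Fujita-Kato solution. For every $r\in[1,\infty]$ such that $u_0\in\Bh{2,r}$, in particular for every $r\ge2$, it satisfies
\begin{equation}\label{E1}
\|u\|_{\wL^\infty(\Bh{2,r})}+\|u\|_{\wL^2(\dot B^{\frac32}_{2,r})}
+\|t^{\frac12}u\|_{\wL^\infty(\dot B^{\frac32}_{2,r})}+\|t^{\frac12}u_t\|_{\wL^2(\Bh{2,r})}
\lesssim\|u_0\|_{\Bh{2,r}}.
\end{equation}
Moreover,
\begin{gather}
\|t^{\frac14}\na u\|_{L^\infty(L^2)}+\|t^{\frac34}(u_t,D_tu,\na^2u)\|_{L^\infty(L^2)}
\lesssim\|u_0\|_{\Bh{2,\infty}},\label{E2}\\
\begin{aligned}
&\|t^{\frac14}u_t\|_{L^2(L^2)}+\|t^{\frac34}\na(u_t,D_tu)\|_{L^2(L^2)}\\
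&\qquad+\|t^{\frac34}(\na^2u,\na\Pi)\|_{L^2(L^6)}+\|t^{\frac12}\na u\|_{L^2(L^\infty)}
\lesssim\|u_0\|_{\Hh},
\end{aligned}\label{E3}\\
\|\na u\|_{L^4(L^2)}\lesssim\|u_0\|_{\Bh{2,4}}.\label{E4}
\end{gather}
The implicit constants depend only on $c_0$ and $C_0$.
\end{thm}

\begin{thm}\label{thm2}
If in addition $u_0\in\Bh{2,1}$, then $u\in C([0,\infty);\Bh{2,1})$ and
\begin{equation}\label{Lip}
\|\na u\|_{L^1(L^\infty)}\lesssim\|u_0\|_{\Bh{2,1}}.
\end{equation}
If also $a_0=\rho_0^{-1}-1\in\Bh{6,1}$, then $a=\rho^{-1}-1\in C([0,\infty);\Bh{6,1})$ and
\begin{equation}\label{E5}
\|a\|_{\wL^\infty(\Bh{6,1})}+\|u\|_{\wL^\infty(\Bh{2,1})}+\|u\|_{L^1(\dot B^{\frac52}_{2,1})}
\lesssim\|u_0\|_{\Bh{2,1}}+\|a_0\|_{\Bh{6,1}}\exp\bigl(C\|u_0\|_{\Bh{2,1}}\bigr).
\end{equation}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] In \cite{AGZ}, the bound \eqref{E4} is stated with $\|u_0\|_{\Bh{2,\infty}}$ on the right. That inequality fails already for $\rho\equiv1$, and the index $4$ cannot be increased: see Remark \ref{rmk-L4}. Every other assertion of \cite[Theorem 1.3]{AGZ} is contained in Theorem \ref{thm1}.
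\item[(2)] In the proof given in \cite{AGZ}, several constants grow exponentially with $\|u_0\|_{\Hh}^2$. Ours do not depend on $u_0$. The exponential factor in \eqref{E5} is also present in \cite[Lemma 4.2 and Proposition 4.2]{AGZ}, and is absorbed in the sign $\lesssim$ in their Theorem 1.4.
\item[(3)] In \cite{AGZ}, uniqueness is quoted from \cite{HSWZ}, where the difference of the two velocities is assumed to have finite energy. In Section \ref{sec3} we prove uniqueness among solutions satisfying \eqref{E3}. Appendix \ref{app} serves only to extend it to all Fujita-Kato solutions.
\end{itemize}
\end{rmk}

\noindent{\bf Scheme of the proof and organization of the paper.}
We measure the initial velocity by the function
\begin{equation}\label{K}
K(T)=\bigl\|\min(1,\sqrt T|D|)\,u_0\bigr\|_{L^2},\qquad T>0,
\end{equation}
which is equivalent to Peetre's $K$-functional of the pair $(L^2,\dot H^1)$ at $\sqrt T$. Let $b$ be the part of $u_0$ with frequencies below $T^{-1/2}$. Testing the momentum equation with $u-b$ gives
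\[
\int_0^T\|\na u\|_{L^2}^2\,dt\lesssim K(T)^2\lesssim \|u_0\|^2_{\Bh{2,\infty}}\sqrt T ,
\]
with no a priori assumption on $u$. The function $y=\|\na u\|_{L^2}^2$ also satisfies $y'\lesssim y^3$, and under \eqref{small} these two facts force $ty^2\le1$. After that, the usual time-weighted estimates for $\na u$ and $u_t$ are linear, and they too are bounded by $K(T)$. Besov norms enter only at the end, through the sequence $2^{j/2}K(4^{-j})$.

The ingredients are known; the simplification comes from combining them at every time scale and keeping $K(T)$ on the right-hand side. Splitting the datum into a finite energy part and a regular part is due to Calder\'on \cite{Cal}. For constant density, Barker, Seregin and \v Sver\'ak \cite{BSS} let the splitting depend on the time scale and obtained an energy bound of order $\sqrt T$. Playing $y'\lesssim y^3$ against the dissipation is Leray's argument for eventual regularity \cite{Leray}. The estimates for $\na u$ and $u_t$ are standard, see \cite{CK,PZZ}, and the use of $K$-functionals for nonlinear problems is in the spirit of \cite{Tartar}. Our uniqueness proof follows the method of \cite{HSWZ}.

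Section \ref{sec2} contains the properties of $K$ and the construction of approximate solutions. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}.

\medbreak\noindent{\bf Notations:}
$\|\cdot\|$ is the norm of $L^2(\R^3)$, $L^p_T(X)=L^p(0,T;X)$, $C_{\rm w}$ refers to the weak-$*$ topology, and $\PP$ is the Leray projector. The constants $c,C,C_1$ and those implicit in $\lesssim$ depend only on $c_0,C_0$. The dyadic blocks $\dD_j$ and the homogeneous Besov spaces are those of \cite[Chapter 2]{BCD}, with
\[
\|f\|_{\dot B^s_{p,r}}=\bigl\|2^{js}\|\dD_jf\|_{L^p}\bigr\|_{\ell^r(\Z)},\qquad
\|f\|_{\wL^q(\dot B^s_{p,r})}=\bigl\|2^{js}\|\dD_jf\|_{L^q(L^p)}\bigr\|_{\ell^r(\Z)}.
\]
Throughout the paper,
\[
\ve=\|u_0\|_{\Bh{2,\infty}},\qquad T_j=4^{-j},\qquad I_j=(T_{j+1},T_j],\qquad k_j=2^{\frac j2}K(T_j).
\]

\section{Preliminaries}\label{sec2}

We use Bernstein's inequalities, the embedding $\Hh\hookrightarrow L^3$, and the Sobolev and Gagliardo-Nirenberg inequalities
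\begin{equation}\label{GN}
\|f\|_{L^6}\lesssim\|\na f\|,\qquad
\|f\|_{L^3}\lesssim\|f\|^{\frac12}\|\na f\|^{\frac12},\qquad
\|f\|_{L^\infty}\lesssim\|f\|_{L^6}^{\frac12}\|\na f\|_{L^6}^{\frac12},
\end{equation}
valid when $f\in L^q(\R^3)$ for some $q<\infty$. The first lemma turns bounds by $K$ into Besov estimates.

\begin{lem}\label{lemK}
Let $r\in[1,\infty]$.
\begin{itemize}
\item[(i)] $\|\dD_ju_0\|\lesssim K(T_j)$, $\ \|(k_j)\|_{\ell^r}\lesssim\|u_0\|_{\Bh{2,r}}$, and $K(T)\lesssim\ve T^{\frac14}$.
\item[(ii)] If $\|f\|_{L^2(0,T)}\lesssim K(T)$ for all $T>0$, then
\[
\|t^{-\frac14}f\|_{L^2(\R^+)}\lesssim\|u_0\|_{\Hh},\qquad
\|t^{-\frac34}f\|_{L^1(\R^+)}\lesssim\|u_0\|_{\Bh{2,1}}.
\]
\item[(iii)] If $p\in[1,\infty]$ and
$\|\dD_jv\|_{L^p_{T_j}(L^2)}+\|t^{\frac12}\na v\|_{L^p_{T_j}(L^2)}\lesssim K(T_j)$ for all $j\in\Z$, then
$\|v\|_{\wL^p(\Bh{2,r})}\lesssim\|u_0\|_{\Bh{2,r}}$.
\end{itemize}
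\end{lem}

\begin{proof}
(i) The first bound is clear from \eqref{K}. The second follows from Young's inequality for series, since
\[
k_j\lesssim2^{\frac j2}\sum_m\min(1,2^{m-j})\|\dD_mu_0\|=\sum_m2^{-\frac{|j-m|}2}\,2^{\frac m2}\|\dD_mu_0\|.
\]
The third follows from the case $r=\infty$, because $K(T)\le K(T_j)\le(4T)^{\frac14}k_j$ for $T\in I_j$.

(ii) Both norms, when restricted to $I_j$, are $\lesssim T_j^{-1/4}\|f\|_{L^2(I_j)}\lesssim k_j$. Apply (i) with $r=2$ and $r=1$.

(iii) We split $\R^+$ into $(0,T_j]$ and the intervals $I_m$ with $m<j$. On $I_m$, Bernstein's inequality gives $\|\dD_jv\|\lesssim2^{m-j}\|t^{\frac12}\na v\|$. Hence
\[
2^{\frac j2}\|\dD_jv\|_{L^p(L^2)}\lesssim2^{\frac j2}\sum_{m\le j}2^{m-j}K(T_m)=\sum_{m\le j}2^{\frac{m-j}2}k_m ,
\]
and we conclude by Young's inequality and (i).
\end{proof}

To justify all computations we use a Fourier version of the classical semi-Galerkin scheme \cite{AKM}. Let $P_n=\mathbf 1_{\{|D|\le n\}}\PP$ and $H_n=P_nL^2$. On $H_n$, all $H^k$ and $W^{k,\infty}$ norms are controlled by the $L^2$ norm. Fix $0\le\eta\in C_c^\infty(\R^3)$ with integral $1$, set
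\[
\rho_0^n=n^3\eta(n\,\cdot)*\rho_0,\qquad u_0^n=\mathbf 1_{\{1/n\le|D|\le n\}}u_0\in H_n,
\]
and consider the system
\begin{equation}\label{INSn}
\pa_t\rho+u\cdot\na\rho=0,\qquad P_n(\rho D_tu)=\Delta u,\qquad(\rho,u)|_{t=0}=(\rho_0^n,u_0^n),
\end{equation}
where $u(t)\in H_n$. The first equation implies that
\begin{equation}\label{transport}
\int\rho D_tv\cdot v\,dx=\frac12\frac d{dt}\|\sqrt\rho\,v\|^2\quad\text{for every $C^1$ function $v$ with values in $H_n$.}
\end{equation}

\begin{lem}\label{lemapp}
The system \eqref{INSn} has a global solution with $u\in C^2([0,\infty);H_n)$, $\rho\in C^1([0,\infty);W^{1,\infty})$ and $c_0\le\rho\le C_0$.
\end{lem}

\begin{proof}
For $v\in C([0,\tau];H_n)$, let $\rho[v]$ be the transport of $\rho_0^n$ by the flow of $v$. It takes values in $[c_0,C_0]$, its space derivatives of all orders are bounded, and
\begin{gather*}
\|\na\rho[v](t)\|_{L^\infty}\le\|\na\rho_0^n\|_{L^\infty}\exp\|\na v\|_{L^1_t(L^\infty)},\\
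\|(\rho[v]-\rho[\tilde v])(t)\|_{L^\infty}\le\int_0^t\|v-\tilde v\|_{L^\infty}\|\na\rho[v]\|_{L^\infty}\,ds.
\end{gather*}
The operator $M_\rho f=P_n(\rho f)$ on $H_n$ is symmetric and bounded below by $c_0$. Its inverse is therefore a bounded, Lipschitz and smooth function of $\rho\in L^\infty$ for $c_0\le\rho\le C_0$. It follows that
\[
v\longmapsto u_0^n+\int_0^tM_{\rho[v]}^{-1}\bigl(\Delta v-P_n(\rho[v]\,v\cdot\na v)\bigr)\,ds
\]
is a contraction of the closed unit ball of $C([0,\tau];H_n)$ centered at $u_0^n$, for some $\tau>0$ depending only on $n,c_0,C_0$ and on upper bounds for $\|u_0^n\|$ and $\|\na\rho_0^n\|_{L^\infty}$. The fixed point solves \eqref{INSn}. Both $u$ and $\rho$ are $C^1$ in time, hence so is the integrand, and $u$ is $C^2$. By \eqref{transport} with $v=u$, the norm $\|\sqrt\rho\,u\|$ is nonincreasing. Thus $\|u\|$ and $\|\na\rho\|_{L^\infty}$ stay bounded on bounded intervals, and the solution is global.
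\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec3}

All the estimates of this paper come from the next proposition. We set
\[
A(t)=\|(u_t,D_tu,\na^2u)(t)\|.
\]

\begin{prop}\label{prop}
There is $\mathfrak c\in(0,1]$, depending only on $c_0,C_0$, such that if $\ve\le\mathfrak c$, then for all $n$ and all $T>0$ the solution of \eqref{INSn} satisfies
\begin{equation}\label{master}
\begin{aligned}
&\|u-u(0)\|_{L^\infty_T(L^2)}+\|t^{\frac12}\na u\|_{L^\infty_T(L^2)}+\|tA\|_{L^\infty(0,T)}\\
&\quad+\|\na u\|_{L^2_T(L^2)}+\|t^{\frac12}A\|_{L^2(0,T)}+\|t\na(u_t,D_tu)\|_{L^2_T(L^2)}\lesssim K(T).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: testing with $u-b$.}
Fix $T$ and let $b=\mathbf 1_{\{|D|\le T^{-1/2}\}}u_0^n\in H_n$. By \eqref{K}, \eqref{GN} and Lemma \ref{lemK}(i),
\[
\|u_0^n-b\|^2+T\|\na b\|^2\le K(T)^2,\qquad
\|\na b\|_{L^3}\lesssim T^{-\frac14}\|\na b\|\lesssim\ve T^{-\frac12}.
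\]
Put $v=u-b$, so that $D_tu=D_tv+u\cdot\na b$. Testing \eqref{INSn} with $v$ and using \eqref{transport} and $\|u\|_{L^6}\lesssim\|\na u\|$, we get
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,v\|^2+\|\na u\|^2
&=\int\na u:\na b\,dx-\int\rho\,(u\cdot\na b)\cdot v\,dx\\
&\lesssim\|\na u\|\bigl(\|\na b\|+\|\na b\|_{L^3}\|\sqrt\rho\,v\|\bigr).
\end{align*}
Since $\ve\le1$, Young's inequality gives
\[
\frac d{dt}\|\sqrt\rho\,v\|^2+\|\na u\|^2\lesssim\frac1T\bigl(K(T)^2+\|\sqrt\rho\,v\|^2\bigr).
\]
We apply Gronwall's lemma on $[0,T]$. As $u-u(0)=v-v(0)$, the result is
\begin{equation}\label{step1}
\|u-u(0)\|_{L^\infty_T(L^2)}+\|\na u\|_{L^2_T(L^2)}\lesssim K(T).
\end{equation}

\emph{Step 2: testing with $u_t$.}
Let $y=\|\na u\|^2$. By \eqref{INSn} and \eqref{GN},
\[
\|\na^2u\|=\|\Delta u\|\le C_0\|D_tu\|,\qquad
\|u\cdot\na u\|\le\|u\|_{L^6}\|\na u\|_{L^3}\lesssim y^{\frac34}A^{\frac12}.
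\]
Hence $A\lesssim\|u_t\|+y^{\frac34}A^{\frac12}$, that is,
\begin{equation}\label{A}
A\lesssim\|u_t\|+y^{\frac32}.
\end{equation}
Testing \eqref{INSn} with $u_t$ gives
\[
\frac12y'+\|\sqrt\rho\,u_t\|^2=-\int\rho\,(u\cdot\na u)\cdot u_t\,dx\lesssim y^{\frac34}A^{\frac32}.
\]
By \eqref{A} and Young's inequality,
\begin{equation}\label{ode}
y'+cA^2\le C_1y^3.
\end{equation}
The function $g=y\,(1+2C_1ty^2)^{-\frac12}$ is therefore nonincreasing, because
\[
g'=(y'-C_1y^3)(1+2C_1ty^2)^{-\frac32}.
\]
So $tg(t)\le\int_0^tg\,ds\le\int_0^ty\,ds\lesssim\ve^2t^{\frac12}$, by \eqref{step1} and Lemma \ref{lemK}(i). This means that
\[
\frac{ty^2}{1+2C_1ty^2}\le C\ve^4 .
\]
We fix $\mathfrak c\le1$ such that $C\mathfrak c^4\le(1+2C_1)^{-1}$. Since $z\mapsto z/(1+2C_1z)$ is increasing, we obtain
\begin{equation}\label{key}
t\,y(t)^2\le1\qquad\text{for all }t>0.
\end{equation}
Now \eqref{ode} gives $(ty)'+ctA^2\le(1+C_1)y$. Integrating and using \eqref{step1}, we find
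\begin{equation}\label{step2}
\|t^{\frac12}\na u\|_{L^\infty_T(L^2)}+\|t^{\frac12}A\|_{L^2(0,T)}\lesssim K(T).
\end{equation}

\emph{Step 3: differentiating in time.}
We have $P_n(\rho D_tu_t+\rho\,u_t\cdot\na u+\rho_tD_tu)=\Delta u_t$. We test with $u_t$, use \eqref{transport}, and integrate by parts in the term containing $\rho_t=-\dive(\rho u)$:
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,u_t\|^2+\|\na u_t\|^2
&=-\int\rho\,(u_t\cdot\na u)\cdot u_t\,dx-\int\rho\,u\cdot\na(D_tu\cdot u_t)\,dx\\
&\lesssim\int|u_t|\bigl(|\na u||u_t|+|u||\na u_t|\bigr)\,dx\\
&\quad+\int|u|\bigl(|\na u|^2|u_t|+|u||\na^2u||u_t|+|u||\na u||\na u_t|\bigr)\,dx.
\end{align*}
By H\"older's inequality and \eqref{GN}, the last two integrals are bounded respectively by
\[
\|u_t\|_{L^3}\bigl(\|\na u\|\|u_t\|_{L^6}+\|u\|_{L^6}\|\na u_t\|\bigr)\lesssim y^{\frac12}A^{\frac12}\|\na u_t\|^{\frac32}
\]
and
\begin{multline*}
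\|u\|_{L^6}\bigl(\|\na u\|\|\na u\|_{L^6}\|u_t\|_{L^6}+\|u\|_{L^6}\|\na^2u\|\|u_t\|_{L^6}\\
+\|u\|_{L^6}\|\na u\|_{L^6}\|\na u_t\|\bigr)\lesssim yA\|\na u_t\|.
\end{multline*}
Young's inequality yields $\frac d{dt}\|\sqrt\rho\,u_t\|^2+\|\na u_t\|^2\lesssim y^2A^2$. By \eqref{key},
\[
\frac d{dt}\bigl(t^2\|\sqrt\rho\,u_t\|^2\bigr)+t^2\|\na u_t\|^2\lesssim tA^2 .
\]
We integrate and use \eqref{step2}. Since $tA\lesssim t\|u_t\|+t^{\frac12}\|\na u\|$ by \eqref{A} and \eqref{key}, we arrive at
\begin{equation}\label{step3}
\|tA\|_{L^\infty(0,T)}+\|t\na u_t\|_{L^2_T(L^2)}\lesssim K(T).
\end{equation}
In particular $A\lesssim t^{-\frac34}$, while $\|\na u\|\le t^{-\frac14}$ by \eqref{key}. Hence
\[
\|\na(u\cdot\na u)\|\le\|\na u\|_{L^3}\|\na u\|_{L^6}+\|u\|_{L^\infty}\|\na^2u\|
\lesssim(\|\na u\|A)^{\frac12}A\lesssim t^{-\frac12}A .
\]
So the bound for $t\na D_tu$ follows from \eqref{step2} and \eqref{step3}.
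\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Existence.}
Let $(\rho^n,u^n)$ be the solution of \eqref{INSn}. By \eqref{master} and Lemma \ref{lemK}(i), we have $\|\pa_tu^n(t)\|\lesssim t^{-\frac34}$, and Lemma \ref{lemK}(iii) applies to $v=u^n$ with $p=\infty$. Thus $(u^n)$ is bounded in $L^\infty(\Hh)$. By the theorems of Rellich and Ascoli, along a subsequence,
\[
u^n\to u\ \text{ in }C([0,T];L^2_{\rm loc})\text{ for all }T,\qquad
\rho^n\rightharpoonup\rho\ \text{ weakly-$*$ in }L^\infty(\R^+\times\R^3).
\]
Here $u\in L^\infty(\Hh)$, $\dive u=0$, $u(0)=u_0$ and $c_0\le\rho\le C_0$. The products $\rho^nu^n$, $\rho^nu^n\otimes u^n$ and $u^n\cdot\na u^n=\dive(u^n\otimes u^n)$ converge in distributions to the corresponding products for $(\rho,u)$. Hence $u$ satisfies \eqref{master}, by weak lower semicontinuity. Also $\rho$ solves the continuity equation with datum $\rho_0$, which implies $\rho\in C_{\rm w}([0,\infty);L^\infty)$.

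Since $u\in H^1_{\rm loc}((0,\infty)\times\R^3)$, we may test the continuity equation with $u\cdot\phi$ for any test field $\phi$. This gives $\pa_t(\rho u)+\dive(\rho u\otimes u)=\rho D_tu$. The same identity holds for $(\rho^n,u^n)$. Therefore $\rho^n(\pa_tu^n+u^n\cdot\na u^n)$ converges to $\rho D_tu$ in distributions and, by \eqref{master}, weakly in $L^2(\delta,T;L^2)$ for $0<\delta<T$. As $P_n\to\PP$ strongly on $L^2$, we get
\begin{equation}\label{stokes}
\Delta u=\PP(\rho D_tu).
\end{equation}
So \eqref{INS} holds with $\na\Pi=(\PP-{\rm Id})(\rho D_tu)$.

\smallskip
\emph{Estimates.}
By \eqref{master}, Lemma \ref{lemK}(iii) applies to
\[
(v,p)=(u,\infty),\quad(\na u,2),\quad(t^{\frac12}\na u,\infty),\quad(t^{\frac12}u_t,2),
\]
and this is \eqref{E1}. The bound \eqref{E2} follows from \eqref{master} and $K(T)\lesssim\ve T^{\frac14}$. The bound \eqref{E4} follows from Lemma \ref{lemK}(i), since \eqref{master} gives $\|\na u\|_{L^4(I_j;L^2)}\lesssim k_j$. By \eqref{stokes}, the $L^6$ boundedness of the Riesz transforms and \eqref{GN},
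\begin{equation}\label{G}
\|(\na^2u,\na\Pi)\|_{L^6}\lesssim\|\na D_tu\|,\qquad
\|\na u\|_{L^\infty}\lesssim G:=A^{\frac12}\|\na D_tu\|^{\frac12}.
\end{equation}
The function
\begin{equation}\label{f}
f=t^{\frac12}A+t\|\na(u_t,D_tu)\|\ \ge\ t^{\frac34}G
\end{equation}
satisfies the hypothesis of Lemma \ref{lemK}(ii), whose first conclusion gives \eqref{E3}.

Each $\dD_ju$ belongs to $C([0,\infty);L^2)$, because $\|u_t\|\lesssim t^{-\frac34}$. By \eqref{E1} with $r=2$, the series $\sum_j\dD_ju$ converges in $\Hh$ uniformly in time, and $u\in L^2(\dot H^{\frac32})$. Thus $(\rho,u)$ is a Fujita-Kato solution.

\smallskip
\emph{Uniqueness.}
Let $(\bar\rho,\bar u)$ be another Fujita-Kato solution with the same data, and put $w=\bar u-u$, $\sigma=\bar\rho-\rho$. We work on a fixed interval $[0,T]$ and denote by $\Lambda$ constants that may depend on $T$ and on the two solutions. Both velocities belong to $L^\infty_T(L^3)\cap L^4_T(\dot H^1)$. As above, $\pa_t(\bar\rho u)+\dive(\bar\rho\bar u\otimes u)=\bar\rho(u_t+\bar u\cdot\na u)$. Hence
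\begin{gather}
\pa_t\sigma+\dive(\sigma u+\bar\rho w)=0,\label{sigma}\\
\pa_t(\bar\rho w)+\dive(\bar\rho\bar u\otimes w)-\Delta w+\na(\bar\Pi-\Pi)=F:=-\sigma D_tu-\bar\rho\,w\cdot\na u,\label{w}
\end{gather}
and $\|F\|\lesssim(1+\|w\|_{L^3})A\le\Lambda t^{-\frac34}$. We claim that $w\in L^\infty_T(L^2)$ and, for almost every $t$,
\begin{equation}\label{energy}
\frac12\|\sqrt{\bar\rho}\,w(t)\|^2+\int_0^t\|\na w\|^2\,ds=\int_0^t\!\!\int F\cdot w\,dx\,ds .
\end{equation}
If $t^{\frac14}\bar u_t\in L^2_T(L^2)$, as in \eqref{E3}, then $w\in W^{1,1}(0,T;L^2)\cap L^2_T(H^1)$ and $w(0)=0$. The first two terms of \eqref{w} then add up to $\bar\rho w_t+\bar\rho\bar u\cdot\na w\in L^1_T(L^2)+L^2_T(L^{\frac65})$. We get \eqref{energy} by testing \eqref{w} with $w$ and the equation of $\bar\rho$ with $|w|^2/2$. For a general Fujita-Kato solution, the claim is Lemma \ref{lemA}.

Next we estimate $\sigma$ by duality. By \eqref{E3} and the Cauchy-Schwarz inequality,
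\[
\int_s^t\|\na u\|_{L^\infty}\,d\tau\le\Lambda\Bigl(\ln\frac ts\Bigr)^{\frac12}\le\frac{\Lambda^2}2+\frac12\ln\frac ts\qquad(0<s<t).
\]
Given $t$ and $\phi\in C_c^\infty(\R^3)$, let $\psi$ solve $\pa_s\psi+u\cdot\na\psi=0$ on $(0,t]$ with $\psi(t)=\phi$. By \eqref{GN} and \eqref{E2}, $\|u(s)\|_{L^\infty}\lesssim s^{-\frac12}$. So $\psi$ is Lipschitz and compactly supported on $[\delta,t]\times\R^3$ for every $\delta>0$. Since the flow of $u$ preserves volume,
\[
\|\na\psi(s)\|_{L^{3/2}}\le\Lambda\,(t/s)^{\frac12}\|\na\phi\|_{L^{3/2}}.
\]
We test \eqref{sigma} with $\psi(\delta)$ on $[0,\delta]$ and with $\psi$ on $[\delta,t]$:
\[
\int\sigma(t)\phi\,dx=\int_0^\delta\!\!\int(\sigma u+\bar\rho w)\cdot\na\psi(\delta)\,dx\,ds+\int_\delta^t\!\!\int\bar\rho\,w\cdot\na\psi\,dx\,ds.
\]
The first term on the right is $O(\delta^{\frac12})$, because $u,w\in L^\infty_T(L^3)$. Letting $\delta\to0$ and using H\"older's inequality in time, we obtain
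\begin{equation}\label{dual}
\Bigl|\int\sigma(t)\phi\,dx\Bigr|\le\Lambda t^{\frac34}\|w\|_{L^4_t(L^3)}\|\na\phi\|_{L^{3/2}}.
\end{equation}
By density this holds for all $\phi\in L^1\cap W^{1,\frac32}$. For almost every $t$ we may take $\phi=D_tu\cdot w$, a product of two $H^1$ functions, for which $\|\na\phi\|_{L^{3/2}}\lesssim\|\na D_tu\|\|\na w\|$.

Let $E(t)=\|w\|_{L^\infty_t(L^2)}^2+\|\na w\|_{L^2_t(L^2)}^2$. Then $\|w\|_{L^4_t(L^3)}^2\lesssim E(t)$ by \eqref{GN}. Since also $\int|\na u||w|^2dx\lesssim\|\na u\|_{L^3}\|w\|\|\na w\|$, we find
\[
\Bigl|\int F\cdot w\,dx\Bigr|\le\Lambda\gamma E^{\frac12}\|\na w\|,\qquad
\gamma=t^{\frac34}\|\na D_tu\|+\|\na u\|_{L^3}.
\]
By \eqref{E1} and \eqref{E3}, $\gamma\in L^2(\R^+)$. Now \eqref{energy} and Young's inequality give $E(t)\le\Lambda\int_0^t\gamma^2E\,ds$. So $w=0$ by Gronwall's lemma. Then $\sigma=0$ by \eqref{dual}, and $\na\bar\Pi=\na\Pi$ by \eqref{w}.
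\end{proof}

\begin{rmk}[Optimality of \eqref{E4}]\label{rmk-L4}
Let $\rho_0\equiv1$, so that $\rho\equiv1$, and let $U=\|\na u\|_{L^4(L^2)}$. The field $z=u-e^{t\Delta}u_0$ solves the heat equation with zero datum and source $-\PP(u\cdot\na u)$. We have $\|u\cdot\na u\|_{\dot H^{-1/2}}\lesssim\|u\cdot\na u\|_{L^{3/2}}\lesssim\|\na u\|^2$. So the $\Hh$ energy estimate for the heat equation gives $\|\na z\|_{L^4(L^2)}\lesssim U^2$. On the other hand, $\|\na e^{t\Delta}u_0\|_{L^4(I_j;L^2)}\gtrsim2^{\frac j2}\|\dD_ju_0\|$ by Plancherel's theorem. Therefore
\[
\|u_0\|_{\Bh{2,4}}\lesssim U+U^2 .
\]
Take a divergence free Schwartz field $\theta\ne0$ with spectrum in $\{1<|\xi|<2\}$, and let
\[
u_0(x)=N^{-\frac12}\sum_{k=1}^N2^k\theta(2^kx).
\]
Then $\|u_0\|_{\Hh}$ does not depend on $N$, and $\|u_0\|_{\Bh{2,r}}$ is comparable to $N^{\frac1r-\frac12}$. For large $N$, \eqref{small} holds and $U$ is at least of order $N^{-\frac14}$. Thus $U/\|u_0\|_{\Bh{2,r}}\to\infty$ for every $r\in(4,\infty]$. No such $r$ is admissible in \eqref{E4}, even with a constant depending on $\|u_0\|_{\Hh}$. By \eqref{E2}, the norm $\|u_0\|_{\Bh{2,\infty}}$ does control the weak $L^4$ norm in time.
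\end{rmk}

\section{The proof of Theorem \ref{thm2}}\label{sec4}

No further energy estimate is needed.

\begin{proof}[Proof of Theorem \ref{thm2}]
The bound in $\wL^\infty(\Bh{2,1})$ is \eqref{E1} with $r=1$, and continuity in time follows as for $r=2$. By \eqref{f} and the second conclusion of Lemma \ref{lemK}(ii),
\begin{equation}\label{GL1}
\|G\|_{L^1(\R^+)}\lesssim\|u_0\|_{\Bh{2,1}}.
\end{equation}
In view of \eqref{G}, this proves \eqref{Lip}.

Assume now that $a_0\in\Bh{6,1}$. The flow $X_t$ of $u$ preserves volume and is bi-Lipschitz with constant $\lambda=\exp\|\na u\|_{L^1(L^\infty)}$, and $a(t)=a_0\circ X_t^{-1}$. Following Vishik \cite{Vishik}, we write $a=\sum_ma^{(m)}$ with $a^{(m)}(t)=(\dD_ma_0)\circ X_t^{-1}$. This series converges in $L^\infty$. Each $a^{(m)}$ belongs to $C([0,\infty);L^6)$, and Bernstein's inequalities give
\[
\|\dD_ja^{(m)}\|_{L^\infty(L^6)}\lesssim\min(1,\lambda2^{m-j})\|\dD_ma_0\|_{L^6}.
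\]
Hence
\begin{equation}\label{a}
\|a\|_{\wL^\infty(\Bh{6,1})}\le\sum_{j,m}2^{\frac j2}\|\dD_ja^{(m)}\|_{L^\infty(L^6)}\lesssim\lambda^{\frac12}\|a_0\|_{\Bh{6,1}}.
\end{equation}
The convergence of this double series also shows that $a\in C([0,\infty);\Bh{6,1})$.

Finally, let $\delta_hv=v(\cdot+h)-v$. The norm of $\Bh{p,1}$ is equivalent to $\int_{\R^3}\|\delta_hv\|_{L^p}|h|^{-\frac72}\,dh$, see \cite[Theorem 2.36]{BCD}. Since $|\delta_h\rho|\le C_0^2|\delta_ha|$, we have
\[
\|\delta_h(\rho D_tu)\|\le C_0\|\delta_hD_tu\|+C_0^2\|\delta_ha\|_{L^6}\|D_tu\|_{L^3}.
\]
Now $\|D_tu\|_{L^3}\lesssim G$ by \eqref{GN}, and $\|D_tu\|_{\Bh{2,1}}\lesssim\sum_j2^{\frac j2}\min(A,2^{-j}\|\na D_tu\|)\lesssim G$. So \eqref{stokes} yields
\[
\|u\|_{\dot B^{\frac52}_{2,1}}\lesssim\|\rho D_tu\|_{\Bh{2,1}}\lesssim\bigl(1+\|a\|_{\Bh{6,1}}\bigr)G .
\]
Integrating in time and using \eqref{GL1}, \eqref{a} and \eqref{Lip}, we obtain \eqref{E5}.
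\end{proof}

\appendix

\section{The energy identity for general Fujita-Kato solutions}\label{app}

We keep the notation of the uniqueness proof, and remove the assumption on $\bar u_t$. We use the De Giorgi-Nash theorem \cite[Theorem 8.24]{GT}. After rescaling and Poincar\'e's inequality, it reads as follows. There is $\alpha=\alpha(c_0,C_0)>0$ such that if $c_0\le m\le C_0$ and $h\in H^1_{\rm loc}(\R^3)$ solves $\dive(m^{-1}\na h)=0$, then
\begin{equation}\label{DG}
\operatorname*{osc}_{B_r}h\lesssim(r/R)^\alpha R^{-\frac12}\|\na h\|_{L^2(B_R)}\qquad(0<r\le R/2).
\end{equation}

\begin{lem}\label{lemA}
For every Fujita-Kato solution $(\bar\rho,\bar u)$ with data $(\rho_0,u_0)$, the difference $w=\bar u-u$ belongs to $L^\infty_T(L^2)$ and satisfies \eqref{energy}.
\end{lem}

\begin{proof}
\emph{Step 1: $w(t)\in L^2$.}
Fix $t\in(0,T]$ such that $\na w(t)\in L^2$ and $\|\na u(t)\|\lesssim t^{-\frac14}$; almost every $t$ qualifies. For divergence free $\phi\in C_c^\infty$, the momentum equations and \eqref{sigma} give
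\begin{align*}
\int(\bar\rho\bar u-\rho u)(t)\cdot\phi\,dx&=\int_0^t\!\!\int(\bar\rho\bar u\otimes\bar u-\rho u\otimes u-\na w):\na\phi\,dx\,ds,\\
\int(\sigma u)(t)\cdot\phi\,dx&=\int_0^t\!\!\int(\sigma u+\bar\rho w)(s)\cdot\na(u(t)\cdot\phi)\,dx\,ds.
\end{align*}
The tensor in the first line belongs to $L^4_T(L^2)$, and $\|\na(u(t)\cdot\phi)\|_{L^{3/2}}\lesssim t^{-\frac14}\|\na\phi\|$. Subtracting, we get
\begin{equation}\label{Hm1}
\Bigl|\int(\bar\rho w)(t)\cdot\phi\,dx\Bigr|\le\Lambda t^{\frac34}\|\na\phi\|.
\end{equation}
By the theorems of Riesz and de Rham, $(\bar\rho w)(t)$ is the sum of a gradient and the divergence of an $L^2$ tensor. We convolve with $\eta$ and put $m=\eta*\bar\rho(t)\in[c_0,C_0]$. Since $\|\eta*(\bar\rho w)-mw\|\lesssim\|\na w\|$, we find that at time $t$
\[
mw=g+\na q\quad\text{with $g\in L^2$ and $q$ smooth.}
\]
The Lax-Milgram lemma gives $q_1\in\dot H^1$ with $\dive\bigl(m^{-1}(g+\na q_1)\bigr)=0$. Then $h=q-q_1$ solves $\dive(m^{-1}\na h)=0$. Moreover $\na h\in L^2+L^3$, so $\|\na h\|_{L^2(B_R)}=O(R^{\frac12})$. Letting $R\to\infty$ in \eqref{DG} shows that $h$ is constant. Hence $w(t)=m^{-1}(g+\na q_1)\in L^2$.

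Thus $w(t)$ is a limit in $H^1$ of divergence free test fields, and \eqref{Hm1} gives
\begin{equation}\label{e}
e(t):=\|\sqrt{\bar\rho}\,w(t)\|^2\le\Lambda t^{\frac34}\|\na w(t)\|.
\end{equation}
In particular $w\in L^4_T(H^1)$ and $\int_0^\tau e\,dt\le\Lambda\tau^{\frac32}$.

\emph{Step 2: the identity.}
Let $s<t$ be two times as in Step 1, and put $\Phi=w(t)+w(s)$ and $\Psi=w(t)\cdot w(s)$. Testing \eqref{w} with $\Phi$ and the equation of $\bar\rho$ with $\Psi$, we get
\begin{align*}
e(t)-e(s)&=\int\bigl((\bar\rho w)(t)-(\bar\rho w)(s)\bigr)\cdot\Phi\,dx-\int\bigl(\bar\rho(t)-\bar\rho(s)\bigr)\Psi\,dx\\
&=\int_s^t\!\!\int\bigl((\bar\rho\bar u\cdot\na\Phi)\cdot w-\bar\rho\bar u\cdot\na\Psi-\na w:\na\Phi+F\cdot\Phi\bigr)\,dx\,d\tau.
\end{align*}
We take $t=s+\delta$, divide by $\delta$ and let $\delta\to0$. We have $\bar\rho\bar u\in L^2_T(L^3)$, $w\in L^4_T(H^1)$ and $F\in L^2_{\rm loc}((0,T];L^2)$, and time translations are continuous in these spaces. So the right-hand side converges in $L^1_{\rm loc}(0,T)$ as a function of $s$, and its first two terms cancel in the limit. After modification on a null set, $e$ is therefore locally absolutely continuous on $(0,T)$, with
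\[
e'+2\|\na w\|^2=2\int F\cdot w\,dx\le\Lambda t^{-\frac34}e^{\frac12}.
\]
By Step 1, $\liminf_{s\to0}e(s)=0$. Hence $e(t)\le\Lambda t^{\frac12}$, and integration from $0$ gives \eqref{energy}.
\end{proof}

\end{document}
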